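\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\bsl}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
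\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{An optimal Sturm bound for central values of Rankin-Selberg convolutions on $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ we show that the cusp forms on $\GL(n)$ of level $M$, given central character and archimedean conductor at most $X$, together with all their linear combinations, are determined by the central values of their Rankin-Selberg convolutions with cusp forms on $\GL(n)$ of analytic conductor at most $(MX)^{1+\epsilon}$. The result is unconditional and uniform in all parameters, and a count of dimensions shows that the exponent cannot be lowered.

The proof does not evaluate a first moment. We multiply the unknown form by an Eisenstein series of small auxiliary level, chosen so that a single term of the series dominates at a point where the form is large.
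\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
The aim of this paper is to find how many central values of twisted $L$-series are needed to identify a cusp form on $\GL(n)$.

Let $V$ be the space spanned by the cusp forms of level $M$, given central character and archimedean conductor at most $X$. The object we study is the linear map
\begin{equation}\label{e:map}
V\ni \phi\longmapsto \big(\scrL(1/2, \phi\times\overline{u})\big)_u,
\end{equation}
where $u$ runs over a finite family of cusp forms on $\GL(n)$ and $\scrL$ is the Rankin-Selberg convolution \eqref{e:RS}. This map can be injective only if the family has at least $\dim V$ members. Theorem~\ref{thm:main} says that it is injective once the level and the archimedean conductor of $u$ may exceed $M$ and $X$ by a factor $(MX)^\epsilon$.

Our approach is as follows. Suppose that $\phi\neq 0$ is in the kernel of \eqref{e:map}. We realize $\phi$ as an automorphic function $f$ whose components all have the same archimedean Kirillov function (\S\ref{s:vectors}). We then form a product $\Theta$ of $f$ with a mirabolic Eisenstein series, arranged so that $\Theta$ is cuspidal and its spectral coefficients are combinations of the values \eqref{e:map}. Since the coefficients of small conductor vanish, $\Theta$ is negligible everywhere (Proposition~\ref{prop:spectral}). It remains to divide by the Eisenstein series. After Poisson summation the series is a sum over vectors $w\in\Q^n$, and we can isolate any one of its largest terms by congruences to two small primes (Proposition~\ref{prop:geometric}). This makes a certain transform of $f$ small wherever such a term is present. A weighted $L^2$ estimate (\S\ref{s:heights}) shows that it cannot be.

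The spectral expansion of a cusp form times an Eisenstein series is the basis of the work of Michel and Venkatesh \cite{MV10} on $\GL(2)$, and of Jana \cite{Jan20} on the second moment for $\GL(n)\times\GL(n)$ with one form fixed. Our archimedean vectors are the analytic newvectors of Jana and Nelson \cite{JN19}. The removal of the continuous spectrum by a supercuspidal component is familiar from the simple trace formula. Reznikov \cite{Rez01} earlier proved non-vanishing of periods from the singularities of automorphic functionals, without moments. Previous determination theorems are discussed in \S\ref{ss:results}.

\begin{remark}
The usual proof of a determination theorem recovers the $m$th Fourier coefficient of $\phi$ from a first moment twisted by $m$. This does not appear to reach Theorem~\ref{thm:main}, even for $n=2$. Take an even $k\asymp\log M$, and let $\phi$ be the difference of the first Poincar\'e series of weights $k$ and $k+2$ on $\Gamma_0(M)$. By Petersson's formula each of the two series has normalized coefficients $\delta_{m=1}+O_A(M^{-A})$ for $m\leq (M/4\pi)^2$. So these coefficients of $\phi$ are all negligible, although $\phi$ lies in a space of dimension $M^{1+o(1)}$.
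\end{remark}

\begin{remark}
Our twists have the same rank as $\phi$, and they carry a small auxiliary level and nebentypus. We do not solve the problem of determining a form on $\GL(n)$ by central values of twists of bounded rank.
\end{remark}

\subsection{Preliminaries}\label{ss:notation}
Fix $n\geq 2$. Let $G=\GL(n)$ over $\Q$ and $[G]=\R_{>0}G(\Q)\bsl G(\A)$, and write $\rho$ for right translation. Let $N$ be the upper triangular unipotent subgroup, $P$ the stabilizer of the row vector $e_n=(0,\dots,0,1)$, and $P'$ the stabilizer of the column vector $e_1=(1,0,\dots,0)^t$. Let $\psi$ be the standard character of $\Q\bsl\A$, with $\psi_\infty(x)=e(x)=e^{2\pi ix}$, and put $\psi(\nu)=\psi(\sum_i\nu_{i,i+1})$ for $\nu\in N(\A)$. The Whittaker function of a cusp form $h$ is denoted $W_h$. Set $K_p=G(\Z_p)$, let $K_p(p)$ be the kernel of $K_p\to G(\F_p)$, and let
\[
K_1(M)=\{k\in G(\widehat\Z) : e_nk\equiv e_n \bmod M\}.
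\]

Every cuspidal representation $\pi$ is assumed to have central character $\omega_\pi$ of finite order. If $\pi_\infty$ has infinitesimal character $(\mu_1,\dots,\mu_n)$, its archimedean conductor is
\[
X(\pi)=\prod_{j=1}^n(1+|\mu_j|).
\]
The analytic conductor of $\pi$ is $X(\pi)$ times its arithmetic conductor. For $n=2$ one has $\mu=\pm\frac{k-1}{2}$ for a holomorphic form of weight $k$, and $\mu=\pm ir$ for a Maass form of eigenvalue $\frac14+r^2$.

Let $\pi^M$ be the space of $K_1(M)$-fixed vectors in the Whittaker model of the finite part of $\pi$. We call its elements cusp forms of level $M$; they include the oldforms. For a character $\xi$ of conductor dividing $M$ and $X\geq1$, put
\[
V(M,X,\xi)=\bigoplus_{\omega_\pi=\xi,\; X(\pi)\leq X}\pi^M .
\]

\subsection{Rankin-Selberg convolutions}\label{ss:RS}
For $m\in\Z_{\geq1}^{n-1}$ let $y_m=\diag(m_1\cdots m_{n-1},\dots,m_1m_2,m_1,1)$, viewed in $G(\A_f)$. The Fourier coefficients of $\phi\in\pi^M$ are $A_\phi(m)=\delta^{-1/2}(y_m)\phi(y_m)$, where $\delta$ is the modular character of the Borel subgroup. If $M\mid M'$ and $u\in\sigma^{M'}$, then for large $\Re(s)$ we define
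\begin{equation}\label{e:RS}
\scrL(s,\phi\times\overline u)=L^{(M')}(ns,\omega_\pi\overline{\omega_\sigma})
\sum_{m}\frac{A_\phi(m)\overline{A_u(m)}}{(m_1^{n-1}m_2^{n-2}\cdots m_{n-1})^s}.
\end{equation}
The superscript $(M')$ means that the Euler factors at primes dividing $M'$ are omitted. We extend \eqref{e:RS} linearly to $\phi\in V(M,X,\xi)$. Up to a positive volume factor, \eqref{e:RS} equals
\begin{equation}\label{e:RSint}
\int_{N(\A_f)\bsl G(\A_f)}\phi(g)\overline{u(g)}\,\Phi_{M'}(e_ng)|\det g|^s\,dg,
\qquad \Phi_{M'}=1_{e_n+M'\widehat\Z^n}.
\end{equation}
It continues to an entire function when $\omega_\pi\neq\omega_\sigma$, because the global Rankin-Selberg integral is then entire and its archimedean factor can be made non-zero at any given point. We refer to \cite{Cog04} for this theory and for the unfolding of integrals along $P$ and $P'$.

\subsection{Determination by central values}\label{ss:results}

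\begin{theorem}\label{thm:main}
Let $n\geq2$ and $0<\epsilon\leq1$. There is a constant $C_0(n,\epsilon)$ such that the following holds whenever $C=MX\geq C_0(n,\epsilon)$. Let $\phi\in V(M,X,\xi)$, and suppose that
\begin{equation}\label{e:hyp}
\scrL(1/2,\phi\times\overline u)=0
\end{equation}
for all $u\in\sigma^{MD}$, for every positive integer $D$ and cuspidal representation $\sigma$ of $G(\A)$ such that
\begin{enumerate}
\item $D\leq C^\epsilon$, $\gcd(D,M)=1$, and $D$ divides the conductor of $\sigma$;
\item $\omega_\sigma=\xi\chi$ for a non-trivial character $\chi$ modulo $D$;
\item $X(\sigma)\leq XC^\epsilon$.
\end{enumerate}
Then $\phi=0$.
\end{theorem}

The condition $C\geq C_0$ is harmless, since $X$ may be increased. No bound toward the Ramanujan conjecture is used.

\begin{remark}\label{rmk:sharp}
For $n=2$, trivial $\xi$ and large $X$, the space $V(M,X,\xi)$ has dimension $\gg C$, while the theorem imposes $O(C^{1+O(\epsilon)})$ linear conditions. So the number of central values is optimal up to the $\epsilon$, in the level and spectral aspects together.

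For any $n$, the bound in (3) cannot be replaced by $X^{1-\eta}C^\epsilon$ with a fixed $\eta>0$. Indeed $\dim V(M,X,\xi)$ is bounded by a power of $MX$ \cite{Bru06,Ree91}. Repeated use of the stronger statement would then give $\dim V(1,X,1)\leq X^{o(1)}$, contrary to Weyl's law \cite{LV07}.
\end{remark}

At primes dividing $M$ the series \eqref{e:RS} depends on the vectors chosen. The next statement involves only the standard Rankin-Selberg $L$-functions. Let $\rad(M)$ be the product of the primes dividing $M$.

\begin{corollary}\label{cor:independent}
Let $\pi_1,\dots,\pi_r$ be distinct cuspidal representations of $G(\A)$ with central character $\xi$, conductors dividing $M$, and $X(\pi_i)\leq X$. Let $\sigma$ run over the cuspidal representations with $\omega_\sigma\neq\xi$ and analytic conductor
\[
\ll_{n,\epsilon}\big(M\rad(M)^nX\big)^{1+\epsilon}.
\]
Then the $r$ functions $\sigma\mapsto L^{(M)}(1/2,\pi_i\times\widetilde\sigma)$ are linearly independent. In particular no two are proportional, and there are distinct $\sigma_1,\dots,\sigma_r$ in this range with $L^{(M)}(1/2,\pi_i\times\widetilde\sigma_i)\neq0$ for all $i$.
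\end{corollary}

The bound does not depend on $r$. It is $(MX)^{1+\epsilon}$ when $M$ is fixed or is a power of a fixed prime. For $n=2$ the theorem takes the following classical form.

\begin{corollary}\label{cor:GL2}
Let $\kappa\geq1$. Let $\phi_1,\phi_2$ be normalized newforms with nebentypus $\xi$ and levels dividing $M$, each holomorphic of weight at most $\kappa$ or a Maass form with spectral parameter $|r|\leq\kappa$. Suppose that
\[
\scrL(1/2,\phi_1\times\overline u)=\scrL(1/2,\phi_2\times\overline u)
\]
for all holomorphic cusp forms and Maass cusp forms of weight $0$ or $1$ that have level $MD$ with $D\ll_\epsilon(M\kappa)^\epsilon$, nebentypus $\xi\chi$ with $\chi\neq1$ modulo $D$, and weight or spectral parameter $\ll_\epsilon\kappa(M\kappa)^\epsilon$. Then $\phi_1=\phi_2$.
\end{corollary}

Both corollaries are proved in \S\ref{s:cor}. Results of this kind begin with Luo and Ramakrishnan \cite{LR97}, who used twists by characters, and Luo \cite{Luo99}, who used twists by cusp forms. See \cite{GHS09,Zha11,SS19} for further results on $\GL(2)$ and \cite{CD05,Liu10} for $\GL(3)$. Polynomial bounds for the twists needed were given by Munshi \cite{Mun10} and Munshi and Sengupta \cite{MS15} on $\GL(2)$, and by Sun \cite{Sun14} for symmetric square lifts.

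The closest work is that of Hoffstein, Lee and Nastasescu \cite{HLN20}. They twist by weight $0$ Maass forms of level $M$ with trivial character. They need spectral parameters up to $(M\kappa^2)^{1+\epsilon}$ to separate two Maass forms, and up to $(2^{k/2}M)^{1+\epsilon}$ to separate two forms of weight $k$. In the Maass case this is about $M^3\kappa^4$ central values. With a slightly different family of twists, Corollary~\ref{cor:GL2} uses $(M\kappa^2)^{1+\epsilon}$ values in both cases. In higher rank there are non-vanishing theorems for a fixed form, for example \cite{RY23,Yan23,JN23}. We know of no earlier determination theorem for general $n$ with a polynomial bound for the twists.

\section{A choice of archimedean vectors}\label{s:vectors}
Until the end of \S\ref{s:proof} we assume that $\phi=\sum_\pi\phi_\pi$ is a non-zero element of $V(M,X,\xi)$ satisfying \eqref{e:hyp}, and that $C$ is large. Implied constants may depend on $n$, $\epsilon$, orders of differentiation and exponents called $A$. Exponents written $O(1)$ depend only on $n$. We write $a\prec b$ if $a\ll_\eta C^\eta b$ for every $\eta>0$.

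Fix a non-zero $F_0\in C_c^\infty(N(\R)\bsl P(\R),\psi)$, depending only on $n$. For each $\pi$, the Whittaker model of $\pi_\infty$ contains a smooth vector $W_\pi$ whose restriction to $P(\R)$ is $F_0$ \cite[Proposition~5]{Jac10}. Let $f_\pi\in\pi$ be the cusp form with Whittaker function $W_\pi\otimes\phi_\pi$, and put
\[
f=\sum_\pi f_\pi.
\]
The summands are orthogonal, so we may scale $\phi$ to have $\|f\|_2=1$.

Let $E_{ij}$ be the standard basis of the Lie algebra of $G(\R)$. We rescale it to
\[
\scrB=\{E_{ij}: i<n\}\cup\{E_{nn}\}\cup\{X^{-1}E_{nj}: j<n\}.
\]
Put $a_{ij}=E_{ij}+(z+i-\frac{n+1}{2})\delta_{i=j}$, $\Delta_0=1$ and
\[
\Delta_j(z)=\sum_{\varsigma\in S_j}\sgn(\varsigma)\,a_{\varsigma(j),j}\cdots a_{\varsigma(1),1}.
\]
By Capelli's identity \cite{HU91}, the coefficients $\gamma_k$ of $\Delta_n(z)=\sum_k\gamma_kz^k$ are central in the enveloping algebra, and $\Delta_n(z)$ acts on $\pi_\infty$ by $\prod_j(z+\mu_j)$. The Mahler measure of a polynomial is comparable to its largest coefficient, so
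\begin{equation}\label{e:mahler}
\max_k|\gamma_k(\pi)|\asymp X(\pi).
\end{equation}

The following lemma is a form of the approximate invariance of analytic newvectors \cite{JN19}. We need all derivatives, so we give a proof.

\begin{lemma}\label{lem:smooth}
For every monomial $\scrD$ in the elements of $\scrB$ we have $\|\scrD f\|_2\ll1$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the Lie algebra of $P(\R)$. On $\pi_\infty$ we have $E_{nn}=-\sum_{i<n}E_{ii}\in\mathfrak p$. Let $\ev(W)=W(1)$. For $i<j$ we have $\ev\circ E_{ij}=2\pi\sqrt{-1}\,\delta_{j=i+1}\ev$. Expanding $\Delta_n$ from its leftmost factor therefore gives
\[
\prod_j(z+\mu_j)\,\ev=\sum_{j=1}^n(-2\pi\sqrt{-1})^{n-j}\ev\circ\, a_{nj}\Delta_{j-1}(z).
\]
Here $\Delta_{j-1}$ is monic of degree $j-1$ with coefficients in $U(\mathfrak p)$. Compare the coefficients of $z^{j-1}$ for $j=n-1,\dots,1$ in turn. By \eqref{e:mahler} we get $\ev\circ E_{nj}=\ev\circ\scrD_j$, where $\scrD_j$ is a combination of fixed elements of $U(\mathfrak p)$ with coefficients $O(X)$.

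For $h\in P(\R)$ we have $(E_{nj}W)(h)=\ev\big((\Ad(h)E_{nj})\rho(h)W\big)$. So each element of $\scrB$ acts on $W|_{P(\R)}$ as a combination, with bounded coefficients, of finitely many fixed differential operators on $P(\R)$. Thus $\scrD W_\pi|_{P(\R)}$ is $O(1)$ and is supported in the support of $F_0$. The $L^2$ norm on $N(\R)\bsl P(\R)$ is $G(\R)$-invariant \cite{Bar03}, so $\|\scrD f_\pi\|_2\ll\|f_\pi\|_2$. The lemma follows by orthogonality.
\end{proof}

Let $\hgt(g)$ be one plus the reciprocal of the length of a shortest vector in the unimodular lattice attached to $g\in[G]$. We use the rapid decay of cusp forms in the following standard form; see \cite[I.2.10--I.2.12]{MW95} and \cite[\S2.4]{MV10}. For every $A$ there is $B=B(n,A)$ such that a smooth cuspidal function $h$ on $[G]$, invariant under the principal congruence subgroup of level $q$, satisfies
\begin{equation}\label{e:decay}
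|h(g)|\ll q^B\hgt(g)^{-A}\sum_{\deg\scrD\leq B}\|\scrD h\|_2,
\end{equation}
where $\scrD$ runs over the monomials in the $E_{ij}$.

\section{Heights and an auxiliary prime}\label{s:heights}

\subsection{Heights of vectors}
Put $\alpha=n/2$. Let $d$ always denote a squarefree divisor of $M$, and let $\tau\prec1$ be the number of such divisors. For column vectors $y$ with finite adelic entries define
\begin{equation}\label{e:r}
r(y)=\sum_d\frac{\mu(d)}{d}1_{L_d}(y),\qquad L_d=(M^{-1}\widehat\Z)^{n-1}\times d^{-1}\widehat\Z.
\end{equation}
This is $M^{n-1}$ times the Fourier transform of the indicator function of
\begin{equation}\label{e:K0}
\{x\in\widehat\Z^n: x\equiv ce_n\bmod M\text{ for some }c\in(\Z/M\Z)^\times\}.
\end{equation}
If $d$ is minimal with $y\in L_d$, then $|r(y)|=d^{-1}\prod_{q\mid M,\,q\nmid d}(1-q^{-1})$, which lies between $(\tau d)^{-1}$ and $d^{-1}$.

For $g\in G(\A)$ and a column vector $w\in\Q^n$, put
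\[
z(g,w)=\diag(X^{-1},\dots,X^{-1},1)\,g_\infty^{-1}w\in\R^n.
\]
For $w\neq0$ define
\begin{equation}\label{e:H}
H(g,w)=|\det g|^{-\frac12}|z(g,w)|^{-\alpha}|r(g_f^{-1}w)|,\qquad H(g)=\max_{w\neq0}H(g,w).
\end{equation}
Then $H(g)$ is a function on $[G]$, and $H(g)\ll(C\hgt(g))^{O(1)}$.

Suppose that $|\det g|=1$. We give $\Q^n$ the norm $|w|=|z(g,w)|$, and let $\lambda_d$ be the length of a shortest non-zero vector of the lattice
\[
\Lambda_d=\{w\in\Q^n: g_f^{-1}w\in L_d\}.
\]
The bounds for $r$ give
\begin{equation}\label{e:minima}
d^{-1}\lambda_d^{-\alpha}\leq\tau H(g).
\end{equation}
The lattice $\Lambda_1$ has covolume $C^{1-n}\leq1$, so $H(g)\gg\tau^{-1}$ by Minkowski's theorem.

Let $R\geq1$, let $H(g,w)\geq H(g)/R$, and let $d$ be minimal with $w\in\Lambda_d$. Then \eqref{e:minima} gives
\begin{equation}\label{e:short}
|w|\leq(R\tau)^{1/\alpha}\lambda_d.
\end{equation}
There are $O(\tau^3R^2)$ such $w$. By dyadic summation,
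\begin{equation}\label{e:Hsum}
\sum_{w}H(g,w)^j\prec H(g)^j\quad(j=3,4),\qquad
\sum_{H(g,w)<H(g)/R}H(g,w)^4\prec R^{-2}H(g)^4.
\end{equation}

For $v\in\R^{n-1}$ let
\[
\fn(v)=1+X^{-1}\sum_{j<n}v_jE_{nj}\in G(\R).
\]
Replacing $g$ by $g\fn(v)$ changes only the last coordinate of $z=z(g,w)$, which becomes
\begin{equation}\label{e:shear}
z_n-\sum_{j<n}v_jz_j.
\end{equation}
Hence $H(g\fn(v),w)\asymp H(g,w)$ for bounded $v$. We will work with the norm
\[
\|h\|_H^2=\int_{[G]}|h(g)|^2H(g)^4\,dg.
\]
Write $\partial^\beta h(g)=\partial_v^\beta h(g\fn(v))|_{v=0}$ for a multi-index $\beta$.

\begin{lemma}\label{lem:interp}
We have $\|f\|_H\gg\tau^{-2}$, and $\|\partial^\beta f\|_H\prec\|f\|_H$ for every $\beta$.
\end{lemma}

\begin{proof}
The first claim follows from $H(g)\gg\tau^{-1}$. By Lemma~\ref{lem:smooth} and \eqref{e:decay}, every derivative satisfies $\|\partial^{\beta'}f\|_H\ll C^{O(1)}$, with an exponent independent of $\beta'$. Approximate $\partial^\beta$ to order $A$ by a finite difference of step $C^{-\eta}$. Bounded translations by $\fn(v)$ are bounded operators for $\|\cdot\|_H$, so Taylor's formula gives
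\[
\|\partial^\beta f\|_H\ll C^{\eta|\beta|}\|f\|_H+C^{O(1)-\eta A}.
\]
Now take $A$ large in terms of $\eta$.
\end{proof}

\subsection{The auxiliary prime}
Unfolding along $P'$ gives, for a cusp form $h$ and $j=3,4$,
\begin{equation}\label{e:parseval}
\int_{[G]}|h(g)|^2\sum_{w\neq0}H(g,w)^j\,dg=\int_{\R_{>0}N(\A)\bsl G(\A)}|W_h(g)|^2H(g,e_1)^j\,dg,
\end{equation}
with suitably normalized measures. The identity remains true if a condition on $g_p^{-1}w$ is imposed on the left and the same condition on $g_p^{-1}e_1$ on the right.

Let $\fm$ be the measure $|W_f(g)|^2H(g,e_1)^4dg$ on $\R_{>0}N(\A)\bsl G(\A)$. Its total mass $I$ is at least $\|f\|_H^2$. For a prime $p\nmid M$ let $\Omega_p$ be the set where $g_p\in N(\Q_p)K_p$.

\begin{lemma}\label{lem:prime}
There is a prime $p\nmid M$ with $p\ll\log C$ and $\fm(\Omega_p)\geq I/2$.
\end{lemma}

\begin{proof}
Let $g=\nu tk$ be the Iwasawa decomposition of a point in the support of $\fm$. At a prime $q\nmid M$, the supports of $r$ and $W_f$ give $1\leq|t_1|_q\leq\dots\leq|t_n|_q$. So
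\[
m(g)=\prod_{q\nmid M}|\det g_q|_q
\]
is a positive integer, divisible by $p$ exactly when $g\notin\Omega_p$.

At $q\mid M$ the same supports give $|t_1|_q^{-1}\leq|M|_q^{-1}$ and $|t_i/t_{i+1}|_q\leq|M|_q^{-1}$. Also $|z(g,e_1)|\geq X^{-1}|t_1|_\infty^{-1}$. Put $\varrho=1+\max_i|t_i/t_{i+1}|_\infty$. Then \eqref{e:H} gives
\[
m(g)H(g,e_1)^2\leq C^{O(1)}\varrho^{n^2}.
\]
Differentiation along $\Ad(k_\infty^{-1})E_{i,i+1}$ multiplies $W_f(g)$ by a factor of modulus $2\pi|t_i/t_{i+1}|_\infty$. So $\varrho^{n^2}|W_f(g)|\ll\sum_{\deg\scrD\leq n^2}|W_{\scrD f}(g)|$, with $\scrD$ running over monomials in the $E_{ij}$. By \eqref{e:parseval} with $j=3$, \eqref{e:Hsum}, \eqref{e:decay} and Lemma~\ref{lem:smooth},
\[
\int m^{\frac12}\,d\fm\ll C^{O(1)}\sum_{\deg\scrD\leq n^2}\int_{[G]}|\scrD f(g)|^2H(g)^3\,dg\ll C^{O(1)}.
\]
Since $I\gg\tau^{-4}$, Jensen's inequality yields
\[
\sum_{p\nmid M}\Big(1-\frac{\fm(\Omega_p)}{I}\Big)\log p\leq\frac1I\int\log m\,d\fm\ll\log C.
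\]
The lemma follows from Chebyshev's estimate, as $\sum_{q\mid M}\log q\leq\log C$.
\end{proof}

We fix this prime $p$. Every fixed power of $p$ is $\prec1$.

\subsection{Vectors at the auxiliary prime}\label{ss:p}
Let $a=\diag(p^{n-1},\dots,p,1)\in G(\Q_p)$. The character $\psi'(\nu)=\psi_p(a^{-1}\nu a)$ of $N(\Z_p)$ descends to a non-degenerate character of $N(\F_p)$. Using the probability measure on $N(\Z_p)$, put
\[
f^\flat=\int_{N(\Z_p)}\overline{\psi'(\nu)}\,\rho(\nu a)f\,d\nu.
\]
Let $W^\flat_\pi$ be the image, under the same operator, of the spherical Whittaker function of $\pi_p$ with value $1$ at the identity. Then $W_\pi^\flat(a^{-1})=1$.

Conjugation by $a^{-1}$ sends the lower triangular elements of $K_p(p)$ into $K_p$. By the Iwahori factorization of $N(\Z_p)K_p(p)$, the vector $W^\flat_\pi$ is therefore fixed by $K_p(p)$ and transforms by $\psi'$ under $N(\Z_p)$. The $K_p(p)$-fixed vectors of $\pi_p$ form the permutation representation of $G(\F_p)$ on the full flags. Its only constituent with a $\psi'$-eigenvector is the Steinberg representation $\St$, and this eigenvector $b_0\in\St$ is unique up to a scalar. So there are $K_p$-equivariant linear maps on $\St$,
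\[
b\mapsto W_{\pi,b},\qquad b\mapsto f_b,\qquad\text{with}\qquad W_{\pi,b_0}=W_\pi^\flat,\quad f_{b_0}=f^\flat.
\]
The functional $b\mapsto W_{\pi,b}(a^{-1})$ is $\psi'$-equivariant and equals $1$ at $b_0$. By uniqueness,
\begin{equation}\label{e:indep}
W_{\pi,b}(a^{-1}k)\text{ is independent of }\pi,\text{ for all }b\in\St\text{ and }k\in K_p.
\end{equation}

Let $\theta$ be an irreducible cuspidal representation of $G(\F_p)$. Its restriction to $P'(\F_p)$ is irreducible and is induced from $\psi'$ \cite{Gel70}. By Frobenius reciprocity there are a $P'(\F_p)$-equivariant map $\iota:\theta\to\St$ and a vector $v_0\in\theta$ with $\iota(v_0)=b_0$. Define $b:\F_p^n\to\St$ by
\begin{equation}\label{e:b}
b(0)=0,\qquad b(ke_1)=k\,\iota(k^{-1}v_0)\quad(k\in G(\F_p)).
\end{equation}
Then $b(e_1)=b_0$. Under the action $(k\cdot b)(y)=k\,b(k^{-1}y)$, the function $b$ generates a copy of $\theta$. As $\theta\not\cong\St$, it follows that $\sum_yb(y)=0$.

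Finally, define the maximal function
\[
f^\sharp(g)=\max_{y\in\F_p^n}\ \max_{|\beta|\leq n+1}\ \max_{v\in[-1,1]^{n-1}}\big|\partial^\beta f_{b(y)}(g\fn(v))\big|,
\]
and put
\begin{equation}\label{e:J}
J=\int_{[G]}|f^\flat(g)|^2\sum_{w:\ g_p^{-1}w\in e_1+p\Z_p^n}H(g,w)^4\,dg.
\end{equation}

\begin{lemma}\label{lem:J}
We have $\|f^\sharp\|_H^2\prec\|f\|_H^2\prec J$.
\end{lemma}

\begin{proof}
The map $\iota$ is a multiple of an isometry, so $\|b(y)\|\leq\|b_0\|$. By Schur orthogonality, $b(y)$ is a combination of translates of $b_0$ with coefficients of total size $p^{O(1)}$. So $f_{b(y)}$ is a combination of the $\rho(h)f$ with $h\in K_pa$, again with total size $p^{O(1)}$. For these $h$, multiplying vectors by $p^{n-1}$ shows that $H(gh)/H(g)$ and its reciprocal are at most $p^{O(1)}$. Sobolev's inequality in $v$ and Lemma~\ref{lem:interp} now give the first estimate.

For the second, unfold $J$ as in \eqref{e:parseval} and keep only the region $g_p\in N(\Q_p)\,p^{n-1}a^{-1}K_p(p)$. There $g_p^{-1}e_1\in e_1+p\Z_p^n$. Also $W_\pi^\flat(g_p)$ has modulus $1$ and is independent of $\pi$. So $|W_{f^\flat}(g)|$ equals the value of $|W_f|$ at the point obtained from $g$ by replacing $g_p$ with $1$. The volume of the region and the factor $|\det g_p|_p^{-2}$ are at least $p^{-O(1)}$. Hence $J\geq p^{-O(1)}\fm(\Omega_p)$, and Lemma~\ref{lem:prime} applies.
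\end{proof}

\section{Products of cusp forms and Eisenstein series}\label{s:product}

\subsection{The function $\Theta$}\label{ss:Theta}
Put
\[
Y=C^{\epsilon/(2n^2+7n+7)},\qquad T=Y^{2n+5}.
\]
A \emph{test datum} consists of
\begin{itemize}
\item primes $\ell\in(T^{n+1},2T^{n+1}]$ and $\ell'\in(Y,2Y]$ that do not divide $Mp$;
\item a non-zero vector $y_0\in\F_\ell^n$ and an element $c\in\F_\ell^\times$ with $c\neq1$;
\item a non-zero linear form $\vartheta$ on $\F_{\ell'}^n$.
\end{itemize}
For large $C$ the integer $D=p^n\ell\ell'$ is at most $C^\epsilon$.

Fourier transforms are defined by $\widehat\Psi(y)=\int\Psi(x)\psi(xy)\,dx$, for row vectors $x$ and column vectors $y$. Let $\Psi$ be the $\St$-valued Schwartz function on $\A_f^n$ with
\begin{equation}\label{e:Psi}
\widehat\Psi(y)=r(y)\,\varpi(y)\,b(y_p),\qquad
\varpi(y)=\big(\delta_{y_\ell\equiv y_0}-\delta_{y_\ell\equiv cy_0}\big)\Big(\frac{\vartheta(y_{\ell'})}{\ell'}\Big).
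\end{equation}
Here $y_q$ is reduced modulo $q$ for $q=p,\ell,\ell'$; it is integral on the support of $r$. At each of these three primes the local factor of $\widehat\Psi$ has mean zero. So the local factor $\Psi_q$ is supported on $q^{-1}\Z_q^n\setminus\Z_q^n$ and is constant on cosets of $\Z_q^n$. In particular $\Psi(0)=0$, and clearly $\widehat\Psi(0)=0$.

At the real place we use the coordinates
\[
x_\infty=(\zeta_1/X,\dots,\zeta_{n-1}/X,1+\zeta_n),\qquad v(\zeta)=\frac{(\zeta_1,\dots,\zeta_{n-1})}{1+\zeta_n},
\]
so that $x_\infty=(1+\zeta_n)\,e_n\fn(v(\zeta))$. Fix a smooth $\omega\geq0$ of integral $1$, supported in the unit ball of $\R^n$. Define a function on $\A^n$, with values in cusp forms, by
\begin{equation}\label{e:F}
\bF(x)=X^{n-1}Y^n\omega(Y\zeta)\,\rho(\fn(v(\zeta)))^{-1}f_{\Psi(x_f)}.
\end{equation}
Put
\begin{equation}\label{e:Theta}
\Theta(g,s)=|\det g|^s\int_0^\infty\sum_{x\in\Q^n}\bF(txg)(g)\,t^{ns}\,\frac{dt}{t},\qquad\Theta(g)=\Theta(g,1/2),
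\end{equation}
where $t$ acts at the real place. If $\bF$ took values in a line, this would be a cusp form times a mirabolic Eisenstein series.

By Poisson summation, $\Theta(g,s)$ is entire in $s$. It is a smooth, rapidly decreasing function on $[G]$. For $|\det g|=1$, Poisson summation also gives
\begin{equation}\label{e:dual}
\Theta(g)=\int_0^\infty\sum_{w\in\Q^n}r(g_f^{-1}w)\,\varpi(g_f^{-1}w)\,\Gamma_w\big(t\,z(g,w)\big)\,t^\alpha\,\frac{dt}{t},
\end{equation}
where
\begin{equation}\label{e:Gamma}
\Gamma_w(z)=\int_{\R^n}Y^n\omega(Y\zeta)\,f_{b(g_p^{-1}w)}\big(g\,\fn(-v(\zeta))\big)\,e(z_n+\zeta\cdot z)\,d\zeta.
\end{equation}
The function $\Gamma_w$ depends only on $g_p^{-1}w$ modulo $p$.

\begin{proposition}\label{prop:spectral}
For every test datum and every $A>0$, we have $\Theta(g)\ll(C\hgt(g))^{-A}$.
\end{proposition}

\begin{proposition}\label{prop:geometric}
Let $g\in G(\A)$ and $w_0\in\Q^n\setminus\{0\}$ satisfy $g_p^{-1}w_0\in e_1+p\Z_p^n$ and
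\begin{equation}\label{e:good}
H(g,w_0)\geq Y^{-1}H(g),\qquad|z_n(g,w_0)|\geq Y^{-\frac12}|z(g,w_0)|.
\end{equation}
Then there is a test datum for which
\[
|f^\flat(g)|\ll\frac{|\Theta(g)|}{H(g,w_0)}+Y^{-\frac12}f^\sharp(g).
\]
\end{proposition}

The hypothesis \eqref{e:hyp} is used only in the first of these.

\subsection{Proof of Proposition~\ref{prop:spectral}}
Right translation of $\Theta$ by $h$ corresponds, apart from a factor $|\det h|^{1/2}$, to replacing $\bF(x)$ by $\rho(h)\bF(xh)$. By \eqref{e:b}, the function $\Theta$ is therefore $\theta$-isotypic under $K_p$. As $\theta$ is cuspidal, the Iwasawa decomposition shows that all constant terms of $\Theta$ vanish. So $\Theta=\sum_\sigma\Theta_\sigma$, a sum over cuspidal representations.

Suppose that $\Theta_\sigma\neq0$. Then $\sigma_p$ contains $\theta$, so it is supercuspidal of depth zero \cite{MP96} and has conductor $p^n$. Its newvector has Euler factor $1$ in \eqref{e:RS} \cite{Mat13,Ree91}. The character $\omega_\sigma$ agrees with $\xi$ on $\Z_q^\times$ for all $q\nmid D$. It is ramified at $\ell$ and at $\ell'$, because the average of $\varpi$ under scaling by $\Z_\ell^\times$, or by $\Z_{\ell'}^\times$, is zero.

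We claim that $X(\sigma)>XC^\epsilon$. Let $U\in\sigma$ be a smooth pure tensor. For large $\Re(s)$, unfolding along $P$ gives
\begin{equation}\label{e:unfold}
\langle\Theta(\cdot,s),U\rangle=\int_{N(\A)\bsl G(\A)}W_{\bF(e_ng)}(g)\overline{W_U(g)}\,|\det g|^s\,dg.
\end{equation}
This is a sum over $\pi$ of products of three integrals: at $\infty$, at $p$, and at the other primes. We consider them in turn.

If $e_ng_\infty=x_\infty$ lies in the support of \eqref{e:F}, then $g_\infty=(1+\zeta_n)\,h\,\fn(v(\zeta))$ with $h\in P(\R)$. The real component of the $\pi$-part of $W_{\bF(e_ng)}(g)$ is therefore
\[
X^{n-1}Y^n\omega(Y\zeta)\,W_\pi(h)=X^{n-1}Y^n\omega(Y\zeta)\,F_0(h).
\]
This is independent of $\pi$ and compactly supported modulo $N(\R)$.

The component at $p$ is $g\mapsto W_{\pi,\Psi_p(e_ng)}(g)$, a $\theta$-isotypic Whittaker function. Suppose that it is non-zero at $tk$, with $t$ diagonal and $k\in K_p$. Invariance under $K_p(p)$ gives $|t_i/t_{i+1}|_p\leq p$. If $|t_i/t_{i+1}|_p\leq1$ for some $i$, the value at $t\nu k$ is constant as $\nu$ runs over the integral points of the unipotent radical of type $(i,n-i)$. It is then zero, since $\theta$ is cuspidal. So the function is supported on $N(\Q_p)\Q_p^\times a^{-1}K_p$. By \eqref{e:indep} it is independent of $\pi$, and by the support of $\Psi_p$ it is compactly supported modulo $N(\Q_p)$.

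Away from $p$, by \eqref{e:K0} and the description of $\Psi_\ell$ and $\Psi_{\ell'}$, the function $\Psi$ is a finite combination of functions $x\mapsto\Phi_{M\ell\ell'}(c'xk)$, with $c'$ a finite idele and $k\in K_\ell K_{\ell'}$. Every $\phi_\pi$ is fixed by $k$ and has central character $\xi$. We change variables, average the translate of $W_U$ over $K_1(M\ell\ell')$ away from $p$, and adjoin the newvector at $p$. By \eqref{e:RSint}, this brings \eqref{e:unfold} to the form
\begin{equation}\label{e:coefficient}
\langle\Theta(\cdot,s),U\rangle=\sum_jc_j(s)\,\scrL(s,\phi\times\overline{u_j}),
\end{equation}
with finitely many entire functions $c_j$ and vectors $u_j\in\sigma^{MD}$.

If $\sigma^{MD}=0$, the right side of \eqref{e:coefficient} vanishes. Otherwise $\sigma$ satisfies conditions (1) and (2) of Theorem~\ref{thm:main}. If it also satisfied (3), then \eqref{e:hyp} would give $\langle\Theta,U\rangle=0$ for all $U$. This proves the claim.

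Next we bound derivatives. Use \eqref{e:Theta} for $t\geq1$ and Poisson summation for $t\leq1$. This gives
\[
|\Theta(g)|\ll(C\hgt(g))^{O(1)}\max_{|\beta|\leq n+1}\sup_x|\partial_x^\beta\bF(x)(g)|,
\]
and so $\|\Theta\|_2\ll C^{O(1)}$ by \eqref{e:decay} and Lemma~\ref{lem:smooth}.

Let $E\in\scrB$. The vector field $x\mapsto xE$ has bounded polynomial coefficients in the coordinates $\zeta$. The derivative of $\rho(\fn(v))$ in $v_j$ is given by $X^{-1}E_{nj}$. For bounded $v$, the element $\Ad(\fn(v))E$ is a bounded combination of elements of $\scrB$. Hence applying $E$ to $\bF$ gives $Y$ times a sum of $O(1)$ functions of the form \eqref{e:F}, in which $\omega$ varies in a bounded set of test functions and $f$ may be differentiated by an element of $\scrB$. By induction,
\begin{equation}\label{e:DTheta}
\|\scrD\Theta\|_2\ll Y^jC^{O(1)}
\end{equation}
for a monomial $\scrD$ of degree $j$ in $\scrB$, with an exponent independent of $j$.

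Each monomial in $\gamma_k$ has degree at most $n$ and has at most one factor from the last row. So $X^{-1}\gamma_k$ is a bounded combination of monomials of degree at most $n$ in $\scrB$. Every $\sigma$ occurring in $\scrD\Theta$ has $X(\sigma)>XY^{n+1}$. By \eqref{e:mahler} and \eqref{e:DTheta}, for every integer $A\geq1$,
\[
\|\scrD\Theta\|_2\ll(XY^{n+1})^{-A}\sum_k\|\gamma_k^A\scrD\Theta\|_2\ll Y^{j-A}C^{O(1)}.
\]
Another application of \eqref{e:decay} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:geometric}}
We may assume that $|\det g|=1$. For a prime $q\nmid M$, the reduction of $w\in\Lambda_d$ modulo $q$ will mean $g_q^{-1}w\bmod q$. The kernel of this map is $q\Lambda_d$. If $q>Y$ then $w_0\not\equiv0\bmod q$, since otherwise $H(g,w_0/q)=q^\alpha H(g,w_0)>H(g)$.

We first choose the test datum. Let $\ell'\in(Y,2Y]$ be any prime not dividing $Mp$. For each $d$ let $h_d$ be a shortest non-zero vector of $\Lambda_d$; it is non-zero modulo $\ell'$. Since $\tau+1<\ell'$, there is a linear form $\vartheta$ that vanishes neither at $w_0$ nor at any $h_d$.

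Let $\scrS$ be the union over $d$ of the sets $\{w\in\Lambda_d:0<|w|\leq T\lambda_d\}$. It has $O(\tau T^n)$ elements, and it contains $w_0$ by \eqref{e:short}. Put $d_1=\rad(M)$. Then $M\Lambda_{d_1}\subset\Lambda_d\subset\Lambda_{d_1}$ for every $d$. So for $w\in\scrS\setminus\{w_0\}$, the difference $w-w_0$ is a non-zero vector of $\Lambda_{d_1}$ of length at most $2TM\lambda_{d_1}$. It therefore vanishes modulo $O(\log C)$ primes.

Thus we can choose a prime $\ell\in(T^{n+1},2T^{n+1}]$, not dividing $Mp$, modulo which no element of $\scrS\setminus\{w_0\}$ is congruent to $w_0$. Let $y_0$ be the reduction of $w_0$. As $|\scrS|<\ell-1$, we can choose $c\in\F_\ell^\times$ such that no element of $\scrS$ reduces to $cy_0$. Abbreviate $\varpi(g_f^{-1}w)$ to $\varpi(w)$. We have arranged that $\varpi(w_0)=\pm1$ and
\begin{equation}\label{e:isolated}
w\in\Lambda_d\setminus\{w_0\},\quad\varpi(w)\neq0\qquad\Longrightarrow\qquad|w|>T\lambda_d.
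\end{equation}

By \eqref{e:r} and \eqref{e:dual},
\[
\Theta(g)=\sum_d\frac{\mu(d)}{d}\int_0^\infty S_d(t)\,t^\alpha\,\frac{dt}{t},\qquad
S_d(t)=\sum_{w\in\Lambda_d}\varpi(w)\,\Gamma_w\big(t\,z(g,w)\big).
\]
Integration by parts in \eqref{e:Gamma} gives, for every multi-index $\beta$,
\begin{equation}\label{e:Gammabound}
\partial_z^\beta\Gamma_w(z)\ll(1+|z|/Y)^{-n-1}f^\sharp(g).
\end{equation}
We claim that for all $t>0$
\begin{equation}\label{e:Sd}
S_d(t)\ll(p\ell'Y)^nf^\sharp(g).
\end{equation}
The sum $S_d(t)$ is supported on two cosets of $\ell\Lambda_d$, and over these cosets
\[
\sum_w(1+t|w|/Y)^{-n-1}\ll\Big(1+\frac{Y}{t\ell\lambda_d}\Big)^n.
\]
This proves \eqref{e:Sd} when $tp\ell\lambda_d\geq1$. When $tp\ell\lambda_d<1$, split the sum into the progressions $w+jp\ell h_d$, $j\in\Z$. Along each of them the classes modulo $p$ and $\ell$ are constant, while the Legendre symbol has period $\ell'$ and mean zero. Summing by parts $n$ times and using \eqref{e:Gammabound} gains a factor $(\ell'tp\ell\lambda_d)^n$. This gives \eqref{e:Sd} again.

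Put $t_d=(T\lambda_d)^{-1}$. By \eqref{e:Sd}, the range $t\leq t_d$ contributes $O((p\ell'Y)^nt_d^\alpha f^\sharp(g))$ to the integral of $S_d$. In the range $t\geq t_d$, the terms $w\neq w_0$ contribute
\[
\ll Y^{n+1}t_d^\alpha f^\sharp(g)\sum_{\substack{w\in\Lambda_d\setminus\{w_0\}\\ \varpi(w)\neq0}}(t_d|w|)^{-n-1}\ll Y^{n+1}t_d^\alpha f^\sharp(g).
\]
Indeed, the points $t_dw$ lie outside the unit ball by \eqref{e:isolated}, and those from a single coset are at least $\ell/T\geq1$ apart. If $w_0\in\Lambda_d$, we extend the integral of its term to all $t>0$, at a cost of $O(t_d^\alpha f^\sharp(g))$.

We now sum over $d$. By \eqref{e:minima} and $\alpha\geq1$, the total error is
\[
\ll\tau^2(pY^2)^{n+1}T^{-1}H(g)f^\sharp(g)\ll Y^{-1}H(g,w_0)f^\sharp(g).
\]
Writing $z=z(g,w_0)$, we have shown that
\begin{equation}\label{e:oneterm}
\Theta(g)=\pm\, r(g_f^{-1}w_0)\int_0^\infty\Gamma_{w_0}(tz)\,t^\alpha\,\frac{dt}{t}+O\big(Y^{-1}H(g,w_0)f^\sharp(g)\big).
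\end{equation}

For $w=w_0$ the cusp form in \eqref{e:Gamma} is $f^\flat$. On the support of the integrand $|\zeta|\leq Y^{-1}$, so $z_n+\zeta\cdot z=z_n(1+O(Y^{-1/2}))$ by \eqref{e:good}. Insert a factor $e^{-\eta t}$, interchange the integrals, and let $\eta\to0$. The integral in \eqref{e:oneterm} becomes
\begin{multline*}
\Gamma(\alpha)\int_{\R^n}Y^n\omega(Y\zeta)\,f^\flat\big(g\,\fn(-v(\zeta))\big)\big(-2\pi i(z_n+\zeta\cdot z)\big)^{-\alpha}d\zeta\\
=\Gamma(\alpha)(-2\pi iz_n)^{-\alpha}\big(f^\flat(g)+O(Y^{-\frac12}f^\sharp(g))\big).
\end{multline*}
Since $|r(g_f^{-1}w_0)||z_n|^{-\alpha}\geq H(g,w_0)$, the proposition follows. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
We bound the integral $J$ of \eqref{e:J} from above. Split the pairs $(g,w)$ that occur in it into three classes, with contributions $J_1$, $J_2$ and $J_3$.

The first class consists of the pairs with $H(g,w)<Y^{-1}H(g)$. As $|f^\flat|\leq f^\sharp$, the estimate \eqref{e:Hsum} gives
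\[
J_1\prec Y^{-2}\|f^\sharp\|_H^2.
\]

The second class consists of the remaining pairs with $|z_n(g,w)|<Y^{-1/2}|z(g,w)|$. Enlarge it to all pairs satisfying this inequality. Replace $g$ by $g\fn(v)$ and average over $v\in[-1,1]^{n-1}$. We have $|f^\flat(g\fn(v))|\leq f^\sharp(g)$ and $H(g\fn(v),w)\ll H(g,w)$. By \eqref{e:shear}, for fixed $(g,w)$ the inequality holds at $g\fn(v)$ on a set of $v$ of measure $O(Y^{-1/2})$. Hence
\[
J_2\prec Y^{-\frac12}\|f^\sharp\|_H^2.
\]

The pairs in the third class satisfy \eqref{e:good}, and for them $H(g,w)\gg(\tau Y)^{-1}$. Proposition~\ref{prop:spectral} is uniform in the test datum. Combining it with Proposition~\ref{prop:geometric} gives
\[
|f^\flat(g)|\ll Y^{-\frac12}f^\sharp(g)+(C\hgt(g))^{-A}
\]
for every $A$. Therefore
\[
J_3\prec Y^{-1}\|f^\sharp\|_H^2+C^{-1}.
\]

By Lemma~\ref{lem:J} we now have
\[
\|f\|_H^2\prec J\prec Y^{-\frac12}\|f\|_H^2+C^{-1}.
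\]
Here $Y$ is a fixed positive power of $C$, and $\tau^{-2}\ll\|f\|_H<\infty$. This is impossible once $C$ is large in terms of $n$ and $\epsilon$. So no non-zero $\phi$ satisfies \eqref{e:hyp}. \qed

\section{Proof of Corollary~\ref{cor:independent} and Corollary~\ref{cor:GL2}}\label{s:cor}
Corollary~\ref{cor:GL2} is Theorem~\ref{thm:main} for $n=2$ and $\phi=\phi_1-\phi_2$, with $X=\max\{(1+\kappa)^2,C_0\}$.

For Corollary~\ref{cor:independent} we use the formula for newvectors \cite{JPSS81,Mat13}. Let $\pi_q$ be generic, with $L(s,\pi_q)=\prod_{i=1}^n(1-\alpha_iq^{-s})^{-1}$. At least one $\alpha_i$ is zero if $\pi_q$ is ramified. The normalized newvector $W$ satisfies
\begin{equation}\label{e:newvector}
(\delta^{-\frac12}W)\big(\diag(q^{\lambda_1},\dots,q^{\lambda_{n-1}},1)\big)=s_\lambda(\alpha_1,\dots,\alpha_n)
\end{equation}
for partitions $\lambda$ with at most $n-1$ parts, where $s_\lambda$ is the Schur polynomial.

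We first remove the Euler factors at $q\mid M$, using the oldforms of \cite{Ree91}. To a vector fixed by some $K_1(q^k)$ attach the series in $x=(x_1,\dots,x_{n-1})$ whose coefficient of $s_\lambda(x)$ is the left side of \eqref{e:newvector}. By Cauchy's identity, the newvector gives $\prod_{i,j}(1-\alpha_ix_j)^{-1}$.

For $1\leq j\leq n-1$, consider the Hecke operator of $\GL(n-1)\subset P$ attached to $\diag(q^{-1}I_j,I_{n-1-j})$. It maps $K_1(q^k)$-fixed vectors to $K_1(q^{k+1})$-fixed vectors. It multiplies the series by a non-zero multiple of the $j$th elementary symmetric function of $x$. Now $\prod_{i,j}(1-\alpha_ix_j)$ is a polynomial of total degree at most $n$ in these symmetric functions. So after raising the level by $q^n$ we obtain a vector whose series is $1$.

Put $M_1=M\rad(M)^n$. Let $\phi_i\in\pi_i^{M_1}$ have these vectors at the primes dividing $M$, and the normalized spherical vector elsewhere. Let $u\in\sigma^{M_1D}$ be as in Theorem~\ref{thm:main}, applied at level $M_1$. By condition (1), $u$ is the product of a vector $u_M$ at the primes dividing $M$ and the normalized newvector at all other primes. By \eqref{e:newvector} and Cauchy's identity,
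\[
\scrL(s,\phi_i\times\overline u)=\overline{u_M(1)}\,L^{(M)}(s,\pi_i\times\widetilde\sigma).
\]
Each such $\sigma$ has analytic conductor at most $(M_1X)^{1+2\epsilon}$, after increasing $X$ to $C_0$ if necessary. Thus a linear relation among the functions in the corollary, with coefficients $c_i$, implies \eqref{e:hyp} for $\phi=\sum_ic_i\phi_i$. By the theorem every $c_i$ is zero.

Finally, the matrix $\big(L^{(M)}(1/2,\pi_i\times\widetilde\sigma)\big)_{i,\sigma}$ has a non-zero $r\times r$ minor. Any non-zero term in the expansion of that minor provides $\sigma_1,\dots,\sigma_r$. \qed

\end{document}
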